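\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\hfill\rule{5pt}{5pt}\par\medskip}

\begin{document}

\begin{center}
{\Large\bf A uniform derivation of the quantum deformations\\[3mm]
of the superalgebra $gl(1|1)$}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the description, due to Frappat, Hussin and Rideau, of
the algebras dual to the three quantum deformations of $GL(1|1)$. Each
deformation is encoded by two $2\times2$ matrices. One four-dimensional
representation then yields the comultiplication, and one induction yields the
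supercommutation relations, for the three cases at once. The braided
structures follow by a change of signs.
\end{abstract}

\def\abstractname{R\'esum\'e}
\begin{abstract}
Nous donnons une d\'emonstration courte de la description, due \`a Frappat,
Hussin et Rideau, des alg\`ebres duales des trois d\'eformations quantiques de
$GL(1|1)$. Chaque d\'eformation est cod\'ee par deux matrices $2\times2$. Une
repr\'esentation de dimension quatre fournit le coproduit, et une r\'ecurrence
fournit les relations de supercommutation, dans les trois cas \`a la fois. Les
structures tress\'ees s'en d\'eduisent par un changement de signes.
\end{abstract}

\section{Introduction}

A constant solution $R$ of the Yang--Baxter equation defines a bialgebra of
quantum matrices through the relations $RT_1T_2=T_2T_1R$ \cite{FRT}. The
$4\times4$ solutions were listed by Hietarinta \cite{Hie}. Frappat, Hussin and
Rideau \cite{FHR} selected from this list three families $R_{2,2}$, $R_{1,2}$,
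$R_{1,1}$ deforming $GL(1|1)$, and determined the commutation relations and
the coproduct of each dual algebra, with and without braiding. The first family
had been treated earlier \cite{DW,BBCH}.

The proofs of \cite{FHR} follow the tangent vector method of \cite{Sud,Dob}, in
which one computes the coproduct of every ordered monomial. For $R_{1,2}$ this
takes four closed formulae and a table of reordering rules. For $R_{1,1}$ it
takes a long appendix, devoted to coupled recursions for polynomials in four
variables. The later works known to us quote these results \cite{AACDM} or
apply the same method to other $R$-matrices \cite{ACDM}.

Here we prove Theorems 0--4 of \cite{FHR} and their braided versions without
computing the coproduct of any monomial. The three algebras turn out to have a
common presentation, which depends on two $2\times2$ matrices $M$ and $S$.
Everything follows from two identities between these matrices. The whole
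argument is in Sections 2 and 3. Sections 4--6 substitute the three values of
$(M,S)$, and Section 7 deals with the signs of the braided case.

The tools are classical. Reading linear forms off a triangular representation
is the idea behind the functionals $L^\pm$ of \cite{FRT} and those of
Woronowicz \cite{Wor}, and the block shape we use is that of a Sch\"urmann
triple \cite{Sch}. Our recursion is a Jordan--Wigner construction. The closest
earlier use of it is by Hinrichsen and Rittenberg \cite{HR}, who realize the
odd generators of a two-parameter deformation of $su(1|1)$ as geometric sums of
fermions. Their algebra has no counterpart of the generator $A$ below, whose
brackets are the delicate point. Section 7 is an instance of the superization
of Majid and Rodr\'{\i}guez-Plaza \cite{MR}. What we add is the common
presentation, its four-dimensional representation, and the resulting proof.

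\medskip

We now fix the definitions. The complex bialgebra $\cA$ is generated by the
entries of $T=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$,
subject to homogeneous quadratic relations, with
$\Delta T_{ij}=\sum_kT_{ik}\ot T_{kj}$ and $\eps(T_{ij})=\delta_{ij}$. Its dual
$\cA^*$ is an algebra with unit $1=\eps$. Products and coproducts of linear
forms are defined by
\begin{equation}\label{duality}
\langle XY,x\rangle=\langle X\ot Y,\Delta x\rangle ,\qquad
\langle\Delta X,x\ot y\rangle=\langle X,xy\rangle ,
\end{equation}
where $\langle X\ot Y,x\ot y\rangle=\langle X,x\rangle\langle Y,y\rangle$. As in
\cite{FHR}, the generators of the dual algebra $\cU$ are the forms whose values
on the ordered monomials $w=a^kd^lb^mc^{m'}$, $m,m'\in\{0,1\}$, are
\begin{equation}\label{pairing}
\begin{aligned}
\langle A,w\rangle&=k\,\delta_{m0}\delta_{m'0},&\qquad
\langle B,w\rangle&=\delta_{m1}\delta_{m'0},\\
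\langle D,w\rangle&=l\,\delta_{m0}\delta_{m'0},&
\langle C,w\rangle&=\delta_{m0}\delta_{m'1}.
\end{aligned}
\end{equation}
Their existence and uniqueness are proved below.

For a sequence $f$, let $f(N)$ be the form equal to $f(n)\eps$ on words of
length $n$. It is central, because $\Delta$ preserves the length in each
factor. Clearly $N=A+D$ and $\Delta N=1\ot N+N\ot1$. We put $K=q^N$. Finally,
$g$ is the character $a\mapsto1$, $d\mapsto-1$, $b,c\mapsto0$, which is denoted
by $(-1)^D$ in \cite{FHR}. It is understood that $g$, and the functions of $N$
occurring in the formulae, are adjoined to $\cU$.

\section{Deformations of the supergroup $GL(1|1)$}

Our starting point is that of \cite{FHR}, namely the matrices
\begin{gather*}
R_{2,2}=\begin{pmatrix}r&0&0&0\\0&1&r(1-q^{-1})&0\\0&0&r^2q^{-1}&0\\0&0&0&-rq^{-1}\end{pmatrix},
\qquad
R_{1,2}=\begin{pmatrix}1&0&0&r\\0&1&1-q^{-1}&0\\0&0&q^{-1}&0\\0&0&0&-q^{-1}\end{pmatrix},\\
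R_{1,1}=\frac1r\begin{pmatrix}s+1&0&0&s\\0&r&s&0\\0&s&r&0\\s&0&0&s-1\end{pmatrix},
\qquad r=\frac{q+q^{-1}}2,\quad s=\frac{q-q^{-1}}2 .
\end{gather*}
Here $q\ne0$. We also need $q\neq-1$ for $R_{2,2}$ and $R_{1,2}$, and $r\ne0$
for $R_{2,2}$ and $R_{1,1}$.

Let $\theta$ be the column with entries $\theta_1=b$, $\theta_2=c$. Written out,
the relations $RT_1T_2=T_2T_1R$ take the same form in the three cases:
\begin{gather}
\theta a=(aM_0+dM_1)\,\theta,\qquad \theta d=-(dM_0+aM_1)\,\theta,\label{odd}\\
b^2=\tfrac12S_{11}(a^2-d^2),\quad c^2=-\tfrac12S_{22}(a^2-d^2),\quad
cb=\kappa\,bc,\quad da=ad+\nu\,bc.\label{even}
\end{gather}
Here $M_0$ and $M_1$ are the diagonal and off-diagonal parts of an invertible
matrix $M$, and $S$ is a diagonal matrix. The data are
\[
\begin{array}{c|cccc}
&M&S&\kappa&\nu\\ \hline
\rule{0pt}{24pt}\cA_{2,2}&\begin{pmatrix}r&0\\0&q/r\end{pmatrix}&0&q/r^2&(q-1)/r\\
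\rule{0pt}{24pt}\cA_{1,2}&\begin{pmatrix}1&-rq\\0&q\end{pmatrix}&
\diag\Big(\dfrac{2rq}{q+1},0\Big)&q&q-1\\
\rule{0pt}{24pt}\cA_{1,1}&\begin{pmatrix}r&-s\\-s&r\end{pmatrix}&\diag(s,-s)&1&0
\end{array}
\]
For instance, in $\cA_{1,1}$ the first relation of (\ref{odd}) says that
$ba=r\,ab-s\,dc$ and $ca=r\,ac-s\,db$.

Put $\tau=\diag(1,-1)$ and
$J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and let $e_1,e_2$
be the standard column vectors. The two identities we need are
\begin{equation}\label{key}
MSM^t=S,\qquad M\tau-\tau M=SJ+MSJM .
\end{equation}
They are trivial for $\cA_{2,2}$. For $\cA_{1,2}$, the first holds because
$Me_1=e_1$, and both sides of the second equal $2rq\,e_1e_2^t$. For $\cA_{1,1}$,
we have $S=s\tau$, $M=M^t=r-sJ$ and $M\tau M=\tau$. This gives the first
identity, and both sides of the second equal $2s\tau J$.

\begin{lem}\label{span}
The ordered monomials span $\cA$.
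\end{lem}
\begin{pf}
Read (\ref{odd}) and (\ref{even}) from left to right as rewriting rules. The
words to which no rule applies are the ordered monomials. For the order
$a<d<b<c$, each rule replaces a word by lexicographically smaller words of the
same length, except for the term $\nu\,bc$. That term occurs only for
$\cA_{2,2}$ and $\cA_{1,2}$. It raises the number of letters $c$, and in these
two cases no rule lowers this number. So the rewriting terminates.
\end{pf}

\section{The dual algebra}

Let $\Psi=(\Psi_1,\Psi_2)$ denote the row $(B,C)$. Matrices below are divided
into blocks of sizes $1,2,1$.

\begin{lem}\label{rep}
There is a representation $\rho$ of $\cA$ such that
\[
\rho(a)=\begin{pmatrix}1&0&1\\0&M&0\\0&0&1\end{pmatrix},\quad
\rho(d)=\begin{pmatrix}1&0&0\\0&-M&0\\0&0&1\end{pmatrix},\quad
\rho(\theta_i)=\begin{pmatrix}0&e_i^t&0\\0&0&S\tau e_i\\0&0&0\end{pmatrix}.
\]
The forms (\ref{pairing}) exist and are unique. As a matrix of linear forms,
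\begin{equation}\label{rho}
\rho=\begin{pmatrix}1&\Psi&A\\0&gM^N&Z\\0&0&1\end{pmatrix}
\end{equation}
for some column $Z$.
\end{lem}
\begin{pf}
Let $E$ be the matrix unit in the upper right corner. The matrices $\rho(a)$
and $\rho(d)$ commute, $\rho(a)^2-\rho(d)^2=2E$, and
$\rho(\theta_i)\rho(\theta_j)=(S\tau)_{ij}E$. Since $S$ is diagonal,
(\ref{even}) holds. In each relation (\ref{odd}), only the blocks $(1,2)$ and
$(2,3)$ can be nonzero. The first gives $e_i^tM=\sum_jM_{ij}e_j^t$. The second
gives $S\tau=MS\tau(M_0-M_1)^t$. As $M_0-M_1=\tau M\tau$, this is the first
identity (\ref{key}).

The first row of $\rho(a^kd^l)$ is $(1,0,0,k)$. Right multiplication by
$\rho(b)$, $\rho(c)$, $\rho(bc)$ turns it into $(0,1,0,0)$, $(0,0,1,0)$, $0$
respectively. So the first row of $\rho$ provides $B$, $C$ and $A$, and then
$D=N-A$. Uniqueness follows from Lemma \ref{span}. The diagonal blocks are
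multiplicative, hence can be read off the generators.
\end{pf}

To multiply forms, we view them as operators. For $X\in\cA^*$ and $n\ge0$, let
$X^{(n)}$ be the operator on $(\CC^2)^{\ot n}$ with entries
$\langle X,T_{i_1j_1}\cdots T_{i_nj_n}\rangle$. These operators determine $X$,
and $(XY)^{(n)}=X^{(n)}Y^{(n)}$ by (\ref{duality}). We have $N^{(n)}=n$ and
$g^{(n)}=\sigma^{\ot n}$, where $\sigma=\diag(1,-1)$. (The letter $\sigma$ is
used on the tensor factors, and $\tau$ on the index of $\Psi$.) The operators
$A^{(0)}$, $\Psi^{(0)}$, $Z^{(0)}$ vanish, and
\[
A^{(1)}=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
B^{(1)}=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
C^{(1)}=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
Z^{(1)}=S\,\big(\sigma B^{(1)},\sigma C^{(1)}\big)^t .
\]
Introduce the two rows of operators $\phi=\Psi^{(n)}\ot\sigma$ and
$\psi=1\ot\Psi^{(1)}$ on $(\CC^2)^{\ot(n+1)}$. By (\ref{rho}), the equality
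$\rho(wT_{ij})=\rho(w)\rho(T_{ij})$ for words $w$ of length $n$ reads
\begin{align}
\Psi^{(n+1)}&=\phi M+\psi,\label{recPsi}\\
A^{(n+1)}&=A^{(n)}\ot1+1\ot A^{(1)}+\phi S\psi^t,\label{recA}\\
Z^{(n+1)}&=Z^{(n)}\ot1+g^{(n)}M^n\ot Z^{(1)}.\label{recZ}
\end{align}
Here ${}^t$ turns a row into a column and does not act on the operators.

Define $2\times2$ matrices $\Omega_n$ and $W_n$, for $n\in\ZZ$, by
\[
\Omega_0=0,\qquad \Omega_{n+1}=J+M^t\Omega_nM,\qquad W_n=\tau-S\,\Omega_{n-1}M .
\]
Thus $\Omega_n=\sum_{k=0}^{n-1}(M^k)^tJM^k$ for $n\geq0$.

\begin{thm}\label{alg}
In each of the three cases, the generators of $\cU$ satisfy
\[
[A,D]=0,\qquad \{\Psi_i,\Psi_j\}=(\Omega_N)_{ij},\qquad
[A,\Psi]=-[D,\Psi]=\Psi\,W_N .
\]
\end{thm}
\begin{pf}
Since $A+D$ is central, it suffices to prove the formulae for
$\{\Psi_i,\Psi_j\}$ and $[A,\Psi]$. They are trivial in degree $0$. Assume them
in degree $n$. As $\sigma$ anticommutes with $B^{(1)}$ and $C^{(1)}$, we have
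\[
\{\phi_i,\phi_j\}=(\Omega_n)_{ij},\qquad\{\phi_i,\psi_j\}=0,\qquad
\{\psi_i,\psi_j\}=J_{ij}.
\]
By (\ref{recPsi}), the matrix of anticommutators of $\Psi^{(n+1)}$ is therefore
$M^t\Omega_nM+J=\Omega_{n+1}$.

Next take the three terms of (\ref{recA}) in turn, using
$[uv,w]=u\{v,w\}-\{u,w\}v$ for the last one:
\begin{align*}
[A^{(n)}\ot1,\phi]&=\phi W_n,& [A^{(n)}\ot1,\psi]&=0,\\
[1\ot A^{(1)},\phi]&=0,& [1\ot A^{(1)},\psi]&=\psi\tau,\\
[\phi S\psi^t,\phi]&=-\psi S\Omega_n,& [\phi S\psi^t,\psi]&=\phi SJ.
\end{align*}
Hence $[A^{(n+1)},\Psi^{(n+1)}]=\phi\,(W_nM+SJ)+\psi\,W_{n+1}$. By (\ref{key}),
\[
MW_{n+1}=M\tau-MSJM-MSM^t\,\Omega_{n-1}M^2
=\tau M+SJ-S\,\Omega_{n-1}M^2=W_nM+SJ .
\]
So the commutator equals $(\phi M+\psi)W_{n+1}=\Psi^{(n+1)}W_{n+1}$.
\end{pf}

\begin{thm}\label{cop}
In each of the three cases, the comultiplication of $\cU$ is
\begin{align*}
\Delta\Psi_j&=1\ot\Psi_j+\sum_i\Psi_i\ot g\,(M^N)_{ij},\\
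\Delta A&=1\ot A+A\ot1+\Gamma,\qquad \Delta D=1\ot D+D\ot1-\Gamma,
\end{align*}
where $\Gamma=\sum_{i,j}\Psi_i\ot g\,(M^{N-1}S)_{ij}\Psi_j$.
\end{thm}
\begin{pf}
The first row of $\rho(xy)=\rho(x)\rho(y)$ gives the formulae for $\Psi$ and
$A$, with $\Gamma=\sum_i\Psi_i\ot Z_i$. The formula for $D=N-A$ follows. It
remains to show that $Z$ equals $Y=gM^{N-1}S\Psi^t$. Both vanish in degree $0$.
By (\ref{recPsi}) and $MSM^t=S$,
\[
Y^{(n+1)}=(g^{(n)}\ot\sigma)\,M^nS\,(M^t\phi^t+\psi^t)
=Y^{(n)}\ot1+g^{(n)}M^n\ot Z^{(1)} ,
\]
which is the recursion (\ref{recZ}).
\end{pf}

To obtain the explicit formulae, it only remains to compute $M^n$, $\Omega_n$
and $W_n$. The value of $W_0$ is irrelevant, since $\Psi^{(0)}=0$. We write
$[n]_x=1+x+\dots+x^{n-1}$. When $q^2=1$, the quotients in the next three
theorems stand for the corresponding finite sums, that is, for their limits.

\section{The case $R_{2,2}$}

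\begin{thm}[{\cite{BBCH}; \cite[Theorem 0]{FHR}}]\label{t22}
In $\cU_{2,2}$ one has $[A,D]=\{B,B\}=\{C,C\}=0$ and
\[
[A,B]=-[D,B]=B,\qquad[A,C]=-[D,C]=-C,\qquad\{B,C\}=\frac{K-1}{q-1}.
\]
The elements $A$ and $D$ are primitive, and
\[
\Delta B=1\ot B+B\ot g\,r^N,\qquad \Delta C=1\ot C+C\ot g\,(q/r)^N .
\]
\end{thm}
\begin{pf}
Apply Theorems \ref{alg} and \ref{cop}. Here $S=0$ and $M^tJM=qJ$, so that
$W_n=\tau$, $\Gamma=0$ and $\Omega_n=[n]_qJ$.
\end{pf}

\section{The case $R_{1,2}$}

\begin{thm}[{\cite[Theorems 1 and 2]{FHR}}]\label{t12}
In $\cU_{1,2}$ one has $[A,D]=\{B,B\}=0$ and
\begin{gather*}
[A,B]=-[D,B]=B,\qquad[A,C]=-[D,C]=-C-\frac{2rq}{q^2-1}(K-q)B,\\
\{B,C\}=\frac{K-1}{q-1},\qquad
\{C,C\}=-\frac{2rq\,(K-1)(K-q)}{(q^2-1)(q-1)} .
\end{gather*}
The comultiplication is
\begin{gather*}
\Delta B=1\ot B+B\ot g,\qquad
\Delta C=1\ot C+C\ot gK-\frac{rq}{q-1}\,B\ot g(K-1),\\
\Delta A-1\ot A-A\ot1=-(\Delta D-1\ot D-D\ot1)=\frac{2rq}{q+1}\,B\ot gB .
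\end{gather*}
\end{thm}
\begin{pf}
Put $\lambda=2rq/(q+1)$. We have $M^{n-1}S=S=\lambda\,e_1e_1^t$ and
\[
M^k=\begin{pmatrix}1&-rq[k]_q\\0&q^k\end{pmatrix},\qquad
(M^k)^tJM^k=q^k\begin{pmatrix}0&1\\1&-2rq[k]_q\end{pmatrix}.
\]
Summing with the help of $(q+1)\sum_{k<n}q^k[k]_q=q[n]_q[n-1]_q$, we find
\[
\Omega_n=[n]_q\begin{pmatrix}0&1\\1&-\lambda q[n-1]_q\end{pmatrix},\qquad
W_n=\begin{pmatrix}1&-\lambda q[n-1]_q\\0&-1\end{pmatrix}.
\]
Now apply Theorems \ref{alg} and \ref{cop}, noting that
$q[N-1]_q=(K-q)/(q-1)$.
\end{pf}

\section{The case $R_{1,1}$}

\begin{thm}[{\cite[Theorems 3 and 4]{FHR}}]\label{t11}
In $\cU_{1,1}$ one has $[A,D]=0$ and
\begin{align*}
\{B,C\}&=\frac12\left(\frac{K^2-1}{q^2-1}+\frac{K^{-2}-1}{q^{-2}-1}\right),\\
\{B,B\}=\{C,C\}&=-\frac12\left(\frac{K^2-1}{q^2-1}-\frac{K^{-2}-1}{q^{-2}-1}\right),\\
[A,B]=-[D,B]&=\tfrac12B+\tfrac14(q^{-2}K^2+q^2K^{-2})B+\tfrac14(q^{-2}K^2-q^2K^{-2})C,\\
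[A,C]=-[D,C]&=-\tfrac12C-\tfrac14(q^{-2}K^2+q^2K^{-2})C-\tfrac14(q^{-2}K^2-q^2K^{-2})B.
\end{align*}
The comultiplication is
\begin{align*}
\Delta B&=1\ot B+\tfrac12(B-C)\ot gK+\tfrac12(B+C)\ot gK^{-1},\\
\Delta C&=1\ot C-\tfrac12(B-C)\ot gK+\tfrac12(B+C)\ot gK^{-1},\\
\Delta A&=1\ot A+A\ot1+\Gamma,\qquad\Delta D=1\ot D+D\ot1-\Gamma,
\end{align*}
with
\[
\Gamma=\tfrac14(q-q^{-1})\Big((B-C)\ot gq^{-1}K(B+C)+(B+C)\ot gqK^{-1}(B-C)\Big).
\]
\end{thm}
\begin{pf}
In terms of the projectors $P_\pm=\frac12(1\pm J)$ we have
$M^n=q^{-n}P_++q^nP_-$. Hence
\[
\Omega_n=J\sum_{k=0}^{n-1}M^{2k}=[n]_{q^{-2}}P_+-[n]_{q^2}P_- .
\]
Since $S=s\tau$ and $sJM=\frac12(1-M^2)$, the sum in $W_n$ telescopes:
\[
W_n=\tau-\tfrac12\tau(1-M^2)\sum_{k=0}^{n-2}M^{2k}=\tfrac12\,\tau\,(1+M^{2n-2}).
\]
Theorem \ref{alg} now gives the brackets, because $\Psi\tau=(B,-C)$ and
$M^{2N-2}=q^2K^{-2}P_++q^{-2}K^2P_-$. Theorem \ref{cop} gives the coproducts,
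because $\Psi P_\pm=\frac12(B\pm C)\,(1,\pm1)$ and
$(1,\pm1)\,S\Psi^t=s(B\mp C)$.
\end{pf}

\section{Braided structures}

The braided algebra $\hat\cA$ of \cite[Section 5]{FHR} is defined by the
relations (\ref{odd}), (\ref{even}) with the sign of each of the words $bc$,
$bd$, $c^2$, $cd$ reversed. Its coproduct is given on the generators by the same
matrix formula, and is extended using the graded tensor product, with $b$ and
$c$ odd. The dual structure is again defined by (\ref{duality}) and
(\ref{pairing}).

\begin{thm}\label{braid}
The braided dual algebra has the relations of Theorems \ref{alg} and
\ref{t22}--\ref{t11}. Its comultiplication $\hat\Delta$ is obtained from
Theorems \ref{cop} and \ref{t22}--\ref{t11} by deleting every $g$, and is
multiplicative for the graded tensor product.
\end{thm}
\begin{pf}
Give $T_{ij}$ the bidegree $(i-1,j-1)\in\ZZ_2\times\ZZ_2$. The relations of
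$\cA$ are homogeneous. For $x$ of bidegree $(u,v)$, put $\ell(x)=u$ and
$|x|=u+v$. The product
\[
x*y=(-1)^{|x|\,\ell(y)}xy
\]
is associative, since the sign is a bicharacter. Among the words of length two,
it changes the sign of exactly $bc$, $bd$, $c^2$, $cd$. Twisting the free
algebra in the same way only changes the signs of its words and preserves the
ideal of relations. Therefore $(\cA,*)=\hat\cA$.

Each term $x'\ot x''$ of $\Delta x$ has $|x'|+|x''|=|x|$, $\ell(x')=\ell(x)$ and
$\ell(x'')=\ell(x)+|x'|$. Thus the graded $*$-product of $x'\ot x''$ and
$y'\ot y''$ is $x'y'\ot x''y''$ times a sign with exponent
\[
|x''||y'|+|x'|\,\ell(y)+|x''|\big(\ell(y)+|y'|\big)\equiv|x|\,\ell(y)\pmod 2 .
\]
So $\Delta$ is multiplicative for these products, and $\hat\cA=\cA$ as
coalgebras. The ordered monomials of the two algebras differ by the sign
$(-1)^{mm'}$, which does not affect (\ref{pairing}). Hence the forms $A,B,C,D$
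and their products are the same in both settings.

The forms $B,C$ are odd, in the sense that they vanish on even elements, while
$A$, $D$, $g$ and $f(N)$ are even. Moreover
$\langle gY,y\rangle=(-1)^{\ell(y)}\langle Y,y\rangle$, because
$g^{(n)}=\sigma^{\ot n}$. If $\Delta X=\sum X'\ot X''$, it follows that
\[
\langle X,x*y\rangle=\sum\langle X',x\rangle\,\langle g^{|X'|}X'',y\rangle ,
\qquad\text{that is,}\qquad \hat\Delta X=\sum X'\ot g^{|X'|}X'' .
\]
As $g^2=1$, this deletes $g$ from our formulae. Finally, $g$ commutes with even
forms and anticommutes with odd ones. So the map
$X'\ot X''\mapsto X'\ot g^{|X'|}X''$ carries the ordinary product of tensors to
the graded one.
\end{pf}

The two comultiplications are inequivalent. Indeed, the ordinary and graded
squares of $\hat\Delta B$ differ by $2\sum_i\Psi_i\ot(M^N)_{i1}B\neq0$. Thus
$\hat\Delta$, unlike $\Delta$, is not multiplicative for the ordinary tensor
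product.

At the classical point $M=1$, $S=0$, we have $\Omega_N=NJ$ and $W_N=\tau$, so
Theorem \ref{alg} gives the brackets of $gl(1|1)$. There $\hat\Delta$ makes all
four generators primitive, whereas $\Delta B=1\ot B+B\ot g$ with $g\ne1$.

Theorem \ref{braid} agrees with the braided formulae in the arXiv version of
\cite{FHR}, apart from one misprint: for $\cU_{1,1}$, the factors $K$ and
$K^{-1}$ are interchanged there in the coproducts of $B$ and $C$. The relation
$ba=r\,ab-s\,dc$ settles the matter. It forces
$\langle B+C,ba\rangle=r-s=q^{-1}$, while the printed formulae would give $q$.

\section{Conclusion}

Once the three $R$-matrices are given, all the commutation relations and
coproducts of Theorems 0--4 of \cite{FHR}, and of their braided versions, follow
from the two identities (\ref{key}). The first identity produces the
representation $\rho$, and with it the comultiplication. The second closes the
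induction for the brackets. No genericity of $q$ is required, and the linear
independence of the ordered monomials is never used.

The formulae also show how the three cases differ. The matrix $M$ governs the
odd generators, and $S$ measures the failure of $A$ and $D$ to be primitive. For
generic parameters, $S$ has rank $0$, $1$ and $2$ for $R_{2,2}$, $R_{1,2}$ and
$R_{1,1}$ respectively.

\begin{thebibliography}{99}

\bibitem{FRT} N.~Yu.~Reshetikhin, L.~A.~Takhtajan, L.~D.~Faddeev,
\emph{Quantization of Lie groups and Lie algebras}, Leningrad Math. J. {\bf 1}
(1990) 193.

\bibitem{Hie} J.~Hietarinta, \emph{All solutions to the constant quantum
Yang--Baxter equation in two dimensions}, Phys. Lett. A {\bf 165} (1992) 245;
see also hep-th/9210067.

\bibitem{FHR} L.~Frappat, V.~Hussin, G.~Rideau, \emph{Classification of the
quantum deformations of the superalgebra $gl(1|1)$}, J. Phys. A {\bf 31} (1998)
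4049; q-alg/9705024. Theorem numbers refer to the arXiv version.

\bibitem{DW} L.~D\k{a}browski, L.~Wang, \emph{Two-parameter quantum deformation
of $GL(1|1)$}, Phys. Lett. B {\bf 266} (1991) 51.

\bibitem{BBCH} M.~Bedn\'a\v{r}, \v{C}.~Burd\'{\i}k, M.~Couture, L.~Hlavat\'y,
\emph{On the quantum symmetries associated with the two-parameter free fermion
model}, J. Phys. A {\bf 25} (1992) L341.

\bibitem{Sud} A.~Sudbery, \emph{Non-commuting coordinates and differential
operators}, in: Quantum Groups (Argonne, 1990), World Scientific, 1991.

\bibitem{Dob} V.~K.~Dobrev, \emph{Duality for the matrix quantum group
$GL_{p,q}(2,\CC)$}, J. Math. Phys. {\bf 33} (1992) 3419.

\bibitem{AACDM} B.~L.~Aneva, D.~Arnaudon, A.~Chakrabarti, V.~K.~Dobrev,
S.~G.~Mihov, \emph{On combined standard-nonstandard or hybrid
$(q,h)$-deformations}, math/0006206.

\bibitem{ACDM} D.~Arnaudon, A.~Chakrabarti, V.~K.~Dobrev, S.~G.~Mihov,
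\emph{Duality for exotic bialgebras}, math/0101160.

\bibitem{Wor} S.~L.~Woronowicz, \emph{Twisted $SU(2)$ group. An example of a
non-commutative differential calculus}, Publ. RIMS {\bf 23} (1987) 117.

\bibitem{Sch} M.~Sch\"urmann, \emph{White Noise on Bialgebras}, Lecture Notes in
Math. 1544, Springer, 1993.

\bibitem{HR} H.~Hinrichsen, V.~Rittenberg, \emph{A two-parameter deformation of
the $SU(1|1)$ superalgebra and the $XY$ quantum chain in a magnetic field},
Phys. Lett. B {\bf 275} (1992) 350; hep-th/9110074.

\bibitem{MR} S.~Majid, M.~J.~Rodr\'{\i}guez-Plaza, \emph{Non-standard quantum
groups and superization}, J. Math. Phys. {\bf 36} (1995) 7081; q-alg/9506015.

\end{thebibliography}

\end{document}
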